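\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\tri}{\bigtriangleup}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Explicit strongly ergodic actions of every distal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner and Weiss proved that the free group $F_3$ has strongly ergodic
distal actions of every countable rank. We give a short and elementary
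proof. Two of the generators act by affine maps on a product of $p$-adic
planes and the third acts by a piecewise translation. The canonical distal
tower is then computed directly from its definition. Neither an expansion
theorem nor the existence of distal $\Z$-systems of high rank is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give an elementary proof of a theorem of
Glasner and Weiss \cite{GW}: every countable ordinal is the rank of some
strongly ergodic distal action of the free group $F_3$
(Theorem \ref{main} below).

We keep their plan, in which two generators provide strong ergodicity on a
product of compact groups and the third provides the rank. Their proof
draws on a substantial theorem for each of these tasks, namely the expansion
theorem of Bourgain, Gamburd and Sarnak \cite{BGS} and their own
construction of distal $\Z$-systems with prescribed towers \cite{GWtower}.
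Our observation is that the third generator need not have any interesting
dynamics of its own. It is enough that it pull apart arbitrarily close
points of one coordinate by a fixed amount in a later coordinate, on a set
of positive measure, however small. This can be arranged by a single formula.
Moreover the compact groups can be taken abelian, and strong ergodicity
then follows from a classical computation with Fourier series, which we
include.

\section{Some preliminaries}

\subsection{Structure theory}

By a \emph{system} $\Xb=(X,\mu,\Ga)$ we mean a measure preserving action of
a countable group $\Ga$ on a standard probability space. We use the same
definitions as \cite{GW}; see \cite{G} for background. An extension
$\Zb\to\Yb$ is \emph{compact} if it is isomorphic to a skew product
$$
Z=Y\times K/H,\qquad \ga(y,kH)=(\ga y,\sigma(\ga,y)kH).
$$
Here $K$ is a compact metrizable group, $H$ is a closed subgroup, $K/H$
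carries its invariant probability measure, and $\sigma:\Ga\times Y\to K$ is
a measurable cocycle. The \emph{canonical tower} of an ergodic system $\Xb$
starts from the one point system $\Xb_0$. Its term $\Xb_{\al+1}$ is the
largest factor of $\Xb$ which is a compact extension of $\Xb_\al$, and its
terms at limit ordinals are inverse limits. The system is \emph{distal of
rank} $\eta$ if $\eta$ is the least ordinal with $\Xb_\eta=\Xb$.

We need just one consequence of these definitions. Let $\Xb\to\Zb\to\Yb$ be
factor maps with composition $\pi$, and suppose that $\Zb\to\Yb$ is compact.
The first map then has the form $x\mapsto(\pi x,f(x))$ with $f:X\to K/H$
Borel, and there is a conull set $X'\subset X$ on which
$f(\ga x)=\sigma(\ga,\pi x)f(x)$ for all $\ga$. Fix a compatible
$K$-invariant metric $d$ on $K/H$. Then, for all $\ga\in\Ga$,
\begin{equation}\label{iso}
d(f(\ga x),f(\ga x'))=d(f(x),f(x'))
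\qquad (x,x'\in X',\ \pi x=\pi x').
\end{equation}

Ergodic distal $\Z$-systems of every countable rank were first constructed
by Beleznay and Foreman \cite{BF}. The refinement used in \cite{GW}, with
prescribed compact groups as fibers, is proved in \cite{GWtower} by a Baire
category argument with Rokhlin towers. We use neither result.

\subsection{Strong ergodicity and spectral gap}

A system is \emph{strongly ergodic} if every sequence of measurable sets
with $\mu(\ga E_n\tri E_n)\to0$ for all $\ga\in\Ga$ satisfies
$\mu(E_n)(1-\mu(E_n))\to0$. It has \emph{spectral gap} if there is no
sequence of unit vectors $\phi_n\in L^2(\mu)$ of mean zero with
$\|\phi_n\circ\ga-\phi_n\|_2\to0$ for all $\ga\in\Ga$. Normalizing the
functions $\mathbf 1_{E_n}-\mu(E_n)$ shows that spectral gap implies strong
ergodicity, and hence ergodicity.

For a group with Kazhdan's property (T) every ergodic system has spectral
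gap, but every ergodic distal system has rank at most one. The latter fact
is due to Chifan and Peterson and, independently, to Ibarluc\'ia and Tsankov
(see \cite{IT}). The first strongly ergodic distal systems of higher rank
were those of \cite{GW}.

\section{A strongly ergodic affine action of $F_2$}\label{affine}

Fix a countable ordinal $\eta\ge1$ and distinct primes $p_\al$, $\al<\eta$.
Writing $\Z_p$ for the ring of \emph{$p$-adic integers}, put
$$
R=\prod_{\al<\eta}\Z_{p_\al},\qquad X=R^2=\prod_{\al<\eta}\Z_{p_\al}^2,
$$
and let $\mu$ be the Haar probability measure on the compact metrizable
abelian group $X$. A point $x=(u,v)\in R^2$ has coordinates
$x_\al=(u_\al,v_\al)\in\Z_{p_\al}^2$. By the Chinese remainder theorem the
diagonal copy of $\Z$ is dense in $R$. Thus $\Z^2$ is dense in $X$, and its
action on $X$ by translations is ergodic.

Let $\La$ be the group generated by the two measure preserving maps
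$$
a(u,v)=(v+1,u),\qquad b(u,v)=(u+v,v).
$$
The maps $a^2$ and $ba^2b^{-1}$ are the translations by $(1,1)$ and $(2,1)$.
Hence $\La$ contains all translations by $\Z^2$, and therefore also the flip
$w(u,v)=(v,u)$.

The next proposition is not new. It is an instance of the relative property
(T) which underlies the expanders of Margulis \cite{M}, and the proof is a
qualitative form of an argument of Burger \cite{B} (see also \cite{S}).

\begin{prop}\label{gap}
The action of $\La$ on $(X,\mu)$ has spectral gap.
\end{prop}

\begin{proof}
A character of $X$ is determined by its restriction
$m\mapsto e^{2\pi i\,m\cdot\xi}$ to $\Z^2$, so we regard the dual group
$\widehat X$ as a subset of $\T^2=\R^2/\Z^2$. Composition with $b$ and with
$w$ permutes the characters by
$$
B\xi=(\xi_1,\xi_1+\xi_2)\quad\text{and}\quad W\xi=(\xi_2,\xi_1).
$$
Suppose that $\phi_n$ are unit vectors of mean zero with
$\|\phi_n\circ\ga-\phi_n\|_2\to0$ for all $\ga\in\La$. Then
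$\nu_n=\sum_{\xi\in\widehat X}|\widehat\phi_n(\xi)|^2\delta_\xi$ is a
probability measure on $\T^2\setminus\{0\}$. Almost invariance under the
translations by $(1,0)$ and $(0,1)$ says that
$\int|e^{2\pi i\xi_j}-1|^2\,d\nu_n\to0$ for $j=1,2$. Hence $\nu_n(U)\to1$
for every neighborhood $U$ of $0$. Also, $\nu_n(E)^{1/2}$ is the norm of the
projection of $\phi_n$ on the span of the characters in $E$, so that
$$
|\nu_n(BE)^{1/2}-\nu_n(E)^{1/2}|\le\|\phi_n\circ b-\phi_n\|_2\to0
\qquad(E\subset\T^2),
$$
and likewise for $W$.

Now consider
$$
V=\{\xi:\ 0<|\xi_1|<\tfrac18,\ |\xi_2|\le|\xi_1|\}.
$$
Since $V\cup WV\cup\{0\}$ is a neighborhood of $0$, we have
$\liminf\nu_n(V)\ge\frac12$. On the other hand, the sets $B^{-3}V$, $V$ and
$B^3V$ lie in the square $(-\frac12,\frac12)^2$, and on them the slope
$\xi_2/\xi_1$ belongs to $[-4,-2]$, $[-1,1]$ and $[2,4]$ respectively. They
are therefore disjoint in $\T^2$, which gives $\limsup\nu_n(V)\le\frac13$.
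This is a contradiction.
\end{proof}

\section{Strongly ergodic $F_3$-systems of prescribed distal rank}

We now define the third generator $c$. If $\eta=1$ let $c$ be the identity.
Otherwise choose a sequence $(\al_n,\be_n)_{n\ge1}$ which lists the pairs
$\al<\be<\eta$, each of them infinitely often, and put
$$
A_n=\bigl\{(u,v)\in X:\ |v_0|_{p_0}=p_0^{-n}\ \text{ and }\
u_{\al_n}\in p_{\al_n}^{\,n+1}\Z_{p_{\al_n}}\bigr\}.
$$
These sets are open and nonempty, so they have positive measure. The
condition on $v_0$ makes them pairwise disjoint. Let $t_\be\in X$ be the
point whose $\be$-th coordinate is $(1,0)$ and whose other coordinates
vanish, and define
$$
c(x)=\begin{cases}
x+t_{\be_n}&\text{if }x\in A_n,\\
x&\text{if }x\notin\bigcup_nA_n.
\end{cases}
$$
As $\be_n\ne\al_n$ we have $A_n+t_{\be_n}=A_n$, so $c$ is a measure
preserving Borel bijection. (Packing countably many maps into one in this
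way is in the spirit of the embedding theorem of Neumann and Neumann
\cite{NN}.) We let the free generators of $F_3$ act on $X$ by $a$, $b$ and
$c$.

Put $s_n=p_{\al_n}^{\,n}t_{\al_n}$. Adding $s_n$ to a point of $A_n$ leaves
$v_0$ unchanged and destroys the condition on $u_{\al_n}$, so the resulting
point lies in none of the sets $A_m$. Thus
\begin{equation}\label{split}
c(x)=x+t_{\be_n}\quad\text{and}\quad c(x+s_n)=x+s_n\qquad(x\in A_n).
\end{equation}

For $\al\le\eta$ let $\pi_\al$ be the projection of $X$ onto
$X_\al=\prod_{\be<\al}\Z_{p_\be}^2$, and let $N_\al$ be its kernel. The
following lemma is the main point of the proof. Its first step, that
ergodicity makes the distance between two equivariant maps constant, is a
standard device (compare \cite{ITD}). The passage to the limit is akin to
Mautner's lemma.

\begin{lem}\label{key}
Let $\al<\eta$, and let $f$ be a Borel map from $X$ to a compact metric
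space $(M,d)$. Suppose that \eqref{iso} holds for all $\ga\in F_3$, with
$\pi=\pi_\al$ and some conull set $X'$. Then $f$ agrees almost everywhere
with a measurable function of $\pi_{\al+1}x$.
\end{lem}

\begin{proof}
For $h\in N_\al$ set
$$
\ell(h)=\int_X d(f(x),f(x+h))\,d\mu(x).
$$
Then $\ell(-h)=\ell(h)$ and $\ell(h+h')\le\ell(h)+\ell(h')$. Moreover
$\ell(h)\to0$ as $h\to0$, because $f$ is a uniform limit of finite valued
Borel maps and $\mu(E\tri(E+h))\to0$ for every Borel set $E$. Hence $\ell$
is continuous, and its zeros form a closed subgroup of $N_\al$.

Fix $h\in N_\al$. For almost every $x$ we may apply \eqref{iso} to the pair
$x,\,x+h$. Letting $\ga$ run over the translations by $\Z^2$, we see that
the integrand above is invariant under these translations. By their
ergodicity,
\begin{equation}\label{const}
d(f(x),f(x+h))=\ell(h)\qquad\text{for almost every }x.
\end{equation}
Taking $\ga=w$ and integrating, we also get $\ell(wh)=\ell(h)$.

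Now let $\al<\be<\eta$, and take $n$ with $(\al_n,\be_n)=(\al,\be)$. Both
$s_n$ and $t_\be$ belong to $N_\al$. By \eqref{split} and \eqref{iso} with
$\ga=c$, almost every $x\in A_n$ satisfies
$$
d(f(x),f(x+s_n))=d(f(x+t_\be),f(x+s_n)).
$$
By \eqref{const} each side is almost everywhere constant on $X$. Since
$\mu(A_n)>0$ the two constants are equal, that is,
$$
\ell(s_n)=\ell(s_n-t_\be).
$$
There are infinitely many such $n$, and along them $s_n=p_\al^nt_\al\to0$.
Therefore $\ell(t_\be)=0$, and so $\ell(wt_\be)=0$ as well.

The points $t_\be$ and $wt_\be$ with $\al<\be<\eta$ generate a dense subgroup
of $N_{\al+1}$, so $\ell$ vanishes on $N_{\al+1}$. In other words, for each
$h\in N_{\al+1}$ we have $f(x+h)=f(x)$ almost everywhere. Since
$X=X_{\al+1}\times N_{\al+1}$, the lemma follows from Fubini's theorem.
\end{proof}

\begin{thm}[Glasner and Weiss]\label{main}
For every countable ordinal $\eta$ the group $F_3$ has an action by
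homeomorphisms of a compact metric space, with an invariant probability
measure, which is strongly ergodic and distal of rank $\eta$.
\end{thm}

\begin{proof}
For $\eta=0$ take the one point system. For $\eta\ge1$ let
$\Xb=(X,\mu,F_3)$ be the system constructed above. By Proposition \ref{gap}
it has spectral gap, and so it is strongly ergodic.

We claim that the spaces $X_\al$ form its canonical tower. Each of the maps
$a^{\pm1},b^{\pm1},c^{\pm1}$ transforms the coordinate $x_\al$ by an element
of the compact affine group
$$
K_\al=\Z_{p_\al}^2\rtimes GL_2(\Z_{p_\al}),
$$
and this element is a Borel function of $\pi_\al x$. Indeed, for $a^{\pm1}$
and $b^{\pm1}$ it is constant. For $c^{\pm1}$ it is the translation by
$(\pm1,0)$ on the sets $A_n$ with $\be_n=\al$, and the identity elsewhere;
and these sets depend only on the coordinates of index $0$ and $\al_n$, both
less than $\al$. It follows that each $\pi_\al$ defines a factor $\Xb_\al$,
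and that $\Xb_{\al+1}\to\Xb_\al$ is a nontrivial compact extension, with
fiber $\Z_{p_\al}^2=K_\al/GL_2(\Z_{p_\al})$.

Any factor of $\Xb$ which is a compact extension of $\Xb_\al$ is given by a
map $(\pi_\al,f)$ with $f$ satisfying \eqref{iso}. By Lemma \ref{key} it is a
factor of $\Xb_{\al+1}$, so $\Xb_{\al+1}$ is the largest one. Clearly $\Xb_0$
is trivial, and at a limit ordinal $\Xb_\al$ is the inverse limit of its
predecessors. This proves the claim. As $\Xb_\al=\Xb$ only for $\al=\eta$,
the system is distal of rank $\eta$.

Finally, since $c$ need not be continuous, we pass to the usual topological
model. The group $F_3$ acts by homeomorphisms on the compact metrizable
space $X^{F_3}$, via $(\delta\omega)_\ga=\omega_{\ga\delta}$. The map
$x\mapsto(\ga x)_{\ga\in F_3}$ is an equivariant Borel injection of $X$ into
this space. With the image of $\mu$ we obtain a system isomorphic to $\Xb$.
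\end{proof}

\begin{rem}
Inducing from a subgroup of index two gives the same theorem for $F_2$.
Explicitly, for $\eta\ge1$ let its generators $g,k$ act on $X\times\{0,1\}$ by
\begin{align*}
g(x,0)&=(x,1), & k(x,0)&=(ax,0),\\
g(x,1)&=(cx,0), & k(x,1)&=(bx,1).
\end{align*}
The maps $a,b,c$ are realized on the first sheet by $k,\,g^{-1}kg,\,g^2$ and
on the second by $gkg^{-1},\,k,\,g^2$. By Proposition \ref{gap}, almost
invariant unit vectors are asymptotically constant on each sheet, and $g$
forces the two constants to agree asymptotically. So the action has spectral
gap. The factor $X_1\times\{0,1\}$ is compact, since $g$ and $k$ act on it
through the transitive compact group $(K_0\times K_0)\rtimes\Z/2\Z$. The
successive extensions among the factors $X_\al\times\{0,1\}$,
$1\le\al\le\eta$, are compact as before. Lemma \ref{key}, applied on each
sheet, shows that these factors are the nontrivial terms of the canonical
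tower, so the rank is again $\eta$.
\end{rem}

\end{document}
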